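\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Primary Burniat surfaces]{Primary Burniat surfaces: a short proof of their homotopy characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

One way to show that a family of surfaces fills a connected component of the moduli space is to recognize its members from their topology. Bauer and Catanese did this in \cite{BC1} for the primary Burniat surfaces, and the purpose of this note is to give a simpler proof of their theorem.

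These surfaces have $p_g=q=0$ and $K^2=6$. They were found by Burniat (\cite{burniat}, see also \cite{peters}), and they are Galois covers with group $(\ZZ/2\ZZ)^2$ of the Del Pezzo surface $Y$ of degree $6$. Inoue (\cite{inoue}) later obtained surfaces with the same invariants by dividing a hypersurface in a product of three elliptic curves by $G=(\ZZ/2\ZZ)^3$, and the two constructions were shown to agree in \cite{BC1}. Using the bicanonical map, Mendes Lopes and Pardini (\cite{mlp}) proved that primary Burniat surfaces form a connected component of the moduli space. The main result of \cite{BC1} gives a topological reason for this.

\begin{theo}[Bauer--Catanese]\label{main}
Every smooth complex projective surface with the homotopy type of a primary Burniat surface is itself a primary Burniat surface.
\end{theo}

Such a surface $S$ has an \'etale $G$-cover $W$ of irregularity $3$. In \cite{BC1} (see also the account in \cite{cat}) the Albanese variety of $W$ is split into elliptic curves by abelianizing three subgroups of $\pi_1(S)$. One then shows that the Albanese map is birational onto its image, proves by adjunction that the image has at most rational double points, and concludes by comparing the two constructions. A similar scheme is applied to Kulikov surfaces in \cite{cc}. It is made general in \cite{BC2}, where the singularities of the image are controlled by the conductor and the negativity lemma.

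We also start from the Albanese map, but we do not study the singularities of its image, and the canonical divisor of $S$ plays no role. The proof has three steps.
\begin{itemize}
\item[i)] We obtain the Albanese map by making the homotopy equivalence harmonic. The target torus and the formulae for the action of $G$ stay the same, so there is no calculation with the fundamental group.
\item[ii)] A sign argument shows that the image, counted with its multiplicity, has a binomial equation $v_1v_2v_3=1$. Neither birationality nor the isomorphism class of the line bundle has to be established first.
\item[iii)] The functions $v_i^2$ map $S$ onto $Y$, and the extension of function fields is visibly Burniat's. Since $b_2(S)=4=b_2(Y)$, the map is finite, so it is Burniat's cover.
\end{itemize}

Several ingredients are borrowed. The use of $W$ and of the homology class of its Albanese image is due to \cite{BC1}, and splitting the torus by the characters of $G$ to \cite{BC2}. The Betti number argument in iii) is the one applied to the bicanonical map in \cite[Section 4]{mlp}. Step ii) uses the commutator of Mumford's theta group (\cite[\S 23]{mumford}); related lists of invariant hypersurfaces are worked out case by case in \cite[Section 2]{BCF}. Section \ref{burniat} is a function field version of \cite[Section 2]{BC1}, written with quartic models as in \cite{BS}. We include it so that no result of \cite{BC1} is assumed.

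Apart from basic facts on curves and line bundles, we use the classical invariants of Burniat surfaces quoted above, Hodge theory for $1$-forms, and Lefschetz' theorem in the following form: the inclusion of a smooth ample divisor in a smooth projective threefold induces an isomorphism on $H_1(\,\cdot\,,\ZZ)$. Indices are always taken modulo $3$.

\section{Legendre functions and a normal form for invariant divisors}\label{normalform}

In this section we introduce Inoue's divisors and show that symmetry forces their equation.

Let $\sE$ be an elliptic curve with uniformizing parameter $z$, and let $\eta\in\sE$ be a point of order $2$. By a \emph{Legendre function} we mean a map $v\colon\sE\ra\PP^1$ of degree $2$ such that
\begin{equation}\label{v}
v(z+\eta)=-v(z),\qquad v(-z)=-v(z).
\end{equation}
(This differs from the usual convention by a scalar and a change of origin.) The derivative $w:=dv/dz$ then satisfies
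\begin{equation}\label{w}
w(z+\eta)=-w(z),\qquad w(-z)=w(z).
\end{equation}
We call a quadratic polynomial \emph{admissible} if it has two distinct nonzero roots. The next lemma is classical.

\begin{lemma}\label{quartic}
A Legendre function satisfies $w^2=Q(v^2)$ for an admissible polynomial $Q$, and every admissible polynomial arises in this way.
\end{lemma}

\begin{proof}
Like any elliptic function of degree $2$, $v$ satisfies $w^2=P(v)$, where $P$ has degree $3$ or $4$ and simple roots. By (\ref{v}) and (\ref{w}), $P$ is even, which gives the first assertion.

Conversely, on the smooth projective curve of genus $1$ defined by $w^2=Q(v^2)$, take a zero of $v$ as origin and put $dz=dv/w$. The involution $(v,w)\mapsto(-v,-w)$ preserves $dz$, so it is a translation. The involution $(v,w)\mapsto(-v,w)$ fixes the origin, so it is $z\mapsto -z$.
\end{proof}

In particular $v$ has simple zeros and poles, and it is ramified exactly where $w=0$.

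Now take three pairs $(\sE_i,\eta_i)$, and let $G=\langle g_1,g_2,g_3\rangle\cong(\ZZ/2\ZZ)^3$ act on $T:=\sE_1\times\sE_2\times\sE_3$ by
\begin{equation}\label{action}
\begin{aligned}
g_1(z)&=(z_1+\eta_1,\,-z_2,\,z_3),\\
g_2(z)&=(z_1,\,z_2+\eta_2,\,-z_3),\\
g_3(z)&=(-z_1,\,z_2,\,z_3+\eta_3).
\end{aligned}
\end{equation}
Let $F_i\in H_4(T,\ZZ)$ be the class of a fibre of $T\ra\sE_i$. A divisor has \emph{type $(2,2,2)$} if its class is $2(F_1+F_2+F_3)$. Finally, let $Y\subset(\PP^1)^3$ be the closure of the affine surface $x_1x_2x_3=1$.

\begin{defin}
Given Legendre functions $v_i$ on $(\sE_i,\eta_i)$, the \emph{Inoue divisor} $\{v_1v_2v_3=1\}$ is the pull back of $Y$ under $(v_1,v_2,v_3)\colon T\ra(\PP^1)^3$.
\end{defin}

An Inoue divisor has type $(2,2,2)$, hence it is ample, and it is $G$-invariant by (\ref{v}). Here is the converse we need.

\begin{prop}\label{binomial}
Let $D$ be an effective $G$-invariant divisor of type $(2,2,2)$ on $T$ whose support is irreducible. Then $D$ is an Inoue divisor.
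\end{prop}

\begin{proof}
Since $\Pic^0(T)=\prod_i\Pic^0(\sE_i)$, we have $\hol_T(D)\cong L_1\boxtimes L_2\boxtimes L_3$ with $\deg L_i=2$. Thus $D$ is the divisor of a tensor
$$s\in V_1\otimes V_2\otimes V_3,\qquad V_i:=H^0(\sE_i,L_i)\cong\CC^2.$$

As $D$ is invariant, the involutions $z_i\mapsto z_i+\eta_i$ and $z_i\mapsto-z_i$ preserve the isomorphism class of $L_i$. Lift them to involutions of $L_i$, and let $A_i$ and $B_i$ be the respective operators on $V_i$. The commutator $[A_i,B_i]$ is a scalar, because the two involutions commute on $\sE_i$. The operator $A_i$ is not a scalar, because the double cover $\sE_i\ra\PP^1$ given by $V_i$ is not the quotient by a translation. So $A_i$ has the eigenvalues $1$ and $-1$.

The invariance of $D$ says that $s$ is an eigenvector of each of
$$M_1=A_1\otimes B_2\otimes 1,\quad M_2=1\otimes A_2\otimes B_3,\quad M_3=B_1\otimes 1\otimes A_3.$$
Hence $[M_i,M_{i-1}]$ fixes $s$. But this commutator is the scalar $[A_i,B_i]$. Therefore $A_i$ and $B_i$ commute, and $V_i$ has a basis of common eigenvectors.

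Expand $s$ in these bases. For each $i$, all monomials occurring in $s$ have the same eigenvalue under $M_i$. If two of them have the same factor in $V_{i+1}$, they must then have the same factor in $V_i$, since $A_i$ has distinct eigenvalues. Going round the three indices, we see that two distinct monomials of $s$ differ in all three factors. So there are at most two monomials. There are exactly two, since the divisor of a monomial has reducible support. After rescaling,
$$s=a_1\otimes a_2\otimes a_3-b_1\otimes b_2\otimes b_3,$$
where $a_i,b_i$ is a basis of common eigenvectors in $V_i$.

The eigenvalues of $A_i$ on $a_i$ and $b_i$ are opposite for every $i$. The same then holds for $B_i$, because the two monomials have the same eigenvalue under $M_{i-1}$. Hence $v_i:=a_i/b_i$ is a Legendre function, and $D=\{v_1v_2v_3=1\}$.
\end{proof}

\section{Primary Burniat surfaces are quotients of Inoue divisors}\label{burniat}

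We now recall Burniat's construction and find its function field on an Inoue divisor.

Setting $x_i=y_{i-1}/y_{i+1}$ identifies $Y$ with the blow up of the plane, with coordinates $(y_1:y_2:y_3)$, at the three coordinate points $P_1,P_2,P_3$. In particular $b_2(Y)=4$.

A Burniat configuration consists of nine distinct lines: for each $i$, the side $P_iP_{i+1}$ and two further lines through $P_i$. The $i$-th triple of lines is the zero set of a cubic
$$\Delta_i=y_{i-1}\,y_{i+1}^2\,Q_i(x_i),$$
where $Q=(Q_1,Q_2,Q_3)$ can be any triple of admissible polynomials. Up to a square in $\CC(Y)$, the ratio $\Delta_i/\Delta_{i-1}$ equals
$$r_i:=x_i\,Q_{i-1}(x_{i-1})\,Q_i(x_i).$$
The three ratios have product $1$ and none is a square. Therefore
$$k_Q:=\CC(Y)\bigl(\sqrt{\Delta_1/\Delta_3},\sqrt{\Delta_2/\Delta_3}\bigr)=\CC(Y)(\sqrt{r_1},\sqrt{r_2},\sqrt{r_3})$$
is a Galois extension of $\CC(Y)$ with group $(\ZZ/2\ZZ)^2$.

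\begin{defin}\label{primary}
Burniat's cover $X_Q\ra Y$ is the normalization of $Y$ in $k_Q$. A \emph{primary Burniat surface} is a surface $X_Q$ which is smooth.
\end{defin}

A primary Burniat surface has $p_g=q=0$ and $K^2=6$ (\cite{burniat}, \cite[Section 3]{mlp}), so Noether's formula gives $b_2=4$.

The following lemma will be applied twice, first to describe a given Burniat surface and then to recognize a new one.

\begin{lemma}\label{field}
Let $D=\{v_1v_2v_3=1\}\subset T$ be an Inoue divisor, and write $w_i^2=Q_i(v_i^2)$ as in Lemma \ref{quartic}. Let $W$ be a smooth connected projective surface with a free action of $G$, and let $\alpha\colon W\ra T$ be an equivariant morphism with $\alpha_*W=D$ as cycles.

Then the functions $x_i=v_i^2$ define a surjective morphism $\varphi\colon W/G\ra Y$, and $\CC(W/G)=k_Q$ as extensions of $\CC(Y)$. Consequently, if $\varphi$ is finite, then $W/G\cong X_Q$.
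\end{lemma}

\begin{proof}
The $x_i$ are $G$-invariant, and squaring the coordinates maps $Y$ to itself, so $\varphi$ is a morphism to $Y$. The projection $W\ra\sE_1\times\sE_2$ has degree $2$, and $x_i\colon\sE_i\ra\PP^1$ has degree $4$. Since $(x_1,x_2)\colon Y\ra\PP^1\times\PP^1$ is birational, $\varphi$ is surjective of degree $2\cdot4\cdot4/|G|=4$.

By (\ref{v}) and (\ref{w}), the generator $g_i$ changes the signs of $v_i,w_i,v_{i+1}$ and fixes the other three of the functions $v_j,w_j$. Hence
$$u_i:=v_i\,w_{i-1}\,w_i$$
is $G$-invariant, and it gives a rational function on $W/G$ with $u_i^2=r_i$. Thus $k_Q\subset\CC(W/G)$, and both fields have degree $4$ over $\CC(Y)$. If $\varphi$ is finite, the smooth surface $W/G$ is therefore the normalization of $Y$ in $k_Q$.
\end{proof}

\begin{prop}\label{model}
Every primary Burniat surface $X_Q$ is isomorphic to $\hat X/G$, where $\hat X$ is a smooth Inoue divisor on which $G$ acts freely.
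\end{prop}

\begin{proof}
Using Lemma \ref{quartic}, choose Legendre functions with $w_i^2=Q_i(v_i^2)$, and let $\hat X$ be their Inoue divisor.

We first check that the three functions $Q_i(x_i)$ have no common zero on $Y$. Along $\{Q_i(x_i)=0\}$, the functions $r_i$ and $r_{i+1}$ have order $1$ and $r_{i-1}$ has order $0$. So the inverse image of this curve in $X_Q$ is fixed pointwise by the Galois involution which fixes $\sqrt{r_{i-1}}$. At a point above a common zero, all three involutions would thus act on the tangent plane of $X_Q$ with determinant $-1$. This is impossible, as their product is the identity. Hence
\begin{equation}\label{avoid}
\hat X\cap\{w_1=w_2=w_3=0\}=\emptyset.
\end{equation}

The elements $g_i$ and $g_ig_{i+1}$ translate $z_i$, so they have no fixed points. The remaining nontrivial element $g_1g_2g_3$ acts on each $\sE_i$ as the covering involution of $v_i$. Its fixed locus is $\{w_1=w_2=w_3=0\}$, so $G$ acts freely on $\hat X$ by (\ref{avoid}).

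At a point of $\hat X$ where all $v_i$ are finite and nonzero, the form $d\log(v_1v_2v_3)=\sum_i w_i\,dz_i/v_i$ is nonzero, again by (\ref{avoid}). At any other point we have, up to permuting the indices, $v_1=0$ and $v_2=\infty$. A local equation is then $v_2^{-1}=v_1v_3$ if $v_3\neq\infty$, and $v_1=v_2^{-1}v_3^{-1}$ if $v_3=\infty$. Since the zeros and poles of the $v_i$ are simple, $\hat X$ is smooth everywhere.

Being ample, $\hat X$ is connected. We conclude by Lemma \ref{field} with $W=\hat X$; here $\varphi$ is finite because $(x_1,x_2,x_3)\colon T\ra(\PP^1)^3$ is finite.
\end{proof}

\section{The homotopy type of primary Burniat surfaces}\label{homotopy}

This last section contains the proof of Theorem \ref{main}, which we restate.

\begin{theo}
If a smooth complex projective surface $S$ has the homotopy type of a primary Burniat surface $X$, then $S$ is a primary Burniat surface.
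\end{theo}

\begin{proof}
Write $X=\hat X/G$ with $\hat X\subset T$ as in Proposition \ref{model}, and choose a $C^\infty$ homotopy equivalence $S\ra X$. Pulling back the covering $\hat X\ra X$ gives a smooth connected projective surface $W$ with a free holomorphic action of $G$ such that $W/G=S$, together with an equivariant homotopy equivalence $W\ra\hat X$. Let $f\colon W\ra T$ be its composition with the inclusion. By Lefschetz' theorem $f$ induces an isomorphism on $H_1$, and
\begin{equation}\label{class}
f_*[W]=\pm[\hat X]=\pm2(F_1+F_2+F_3).
\end{equation}

\medskip
\noindent
i) \emph{Making $f$ holomorphic.} Write $\sE_i=U_i/\Lambda_i$, and regard $T$ as a real torus with universal covering $U=U_1\oplus U_2\oplus U_3$. Fix a $G$-invariant K\"ahler metric on $W$. Since $df$ is a closed $U$-valued $1$-form, there is a unique $C^\infty$ map $\psi\colon W\ra U$ with mean value zero such that $df-d\psi$ is harmonic. By uniqueness, $\psi$ is equivariant for the linear part of the action (\ref{action}). Hence
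$$\alpha:=f-\psi\colon W\ra T$$
is equivariant and homotopic to $f$.

As $\alpha$ induces an isomorphism on $H_1$, pull back by $\alpha$ identifies the translation invariant complex $1$-forms on $T$ with the harmonic $1$-forms on $W$, that is, with
$$H^0(W,\Omega^1_W)\oplus\overline{H^0(W,\Omega^1_W)}.$$
Give $T$ the translation invariant complex structure whose invariant $(1,0)$-forms correspond to the first summand, and call the resulting complex torus $T'$. Then $\alpha\colon W\ra T'$ is holomorphic (it is the Albanese map). Moreover $G$ acts holomorphically on $T'$, because it preserves $H^0(W,\Omega^1_W)$.

Now $U_i$ is the $(-1)$-eigenspace of the linear part of $g_{i-1}$, so it is a complex line for the new structure too. Thus $T'=\sE_1'\times\sE_2'\times\sE_3'$, where $\sE_i'$ is the group $\sE_i$ with a new complex structure, and $G$ still acts by (\ref{action}).

\medskip
\noindent
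ii) \emph{The equation.} The fibre classes of $T'$ are $F_i'=\pm F_i$, so (\ref{class}) gives $\alpha_*[W]=\sum_i d_iF_i'$ with $d_i=\pm2$. But $d_i$ is the degree of the holomorphic map $W\ra\sE'_{i-1}\times\sE'_{i+1}$, so $d_i=2$. Hence $\alpha$ is generically finite, and $\alpha_*W$ is an effective $G$-invariant divisor of type $(2,2,2)$ with irreducible support. By Proposition \ref{binomial} it is an Inoue divisor.

\medskip
\noindent
iii) \emph{The cover.} Lemma \ref{field} now provides a surjective morphism $\varphi\colon S\ra Y$ with $\CC(S)=k_{Q'}$, for some triple $Q'$ of admissible polynomials. The map
$$\varphi^*\colon H^2(Y,\QQ)\ra H^2(S,\QQ)$$
is injective, hence bijective because $b_2(S)=b_2(X)=4=b_2(Y)$. In particular an ample class on $S$ is a pull back from $Y$, so $\varphi$ contracts no curve. Therefore $\varphi$ is finite and $S\cong X_{Q'}$. Since $S$ is smooth, it is a primary Burniat surface by Definition \ref{primary}.
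\end{proof}

\end{document}
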